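\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of blow-up for many solutions to a quasilinear
parabolic-elliptic Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lankeit proved that, for supercritical $D$ and $S$, the Neumann
problem for
\begin{align*}
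 u_t&=\na\cdot(D(u)\na u)-\na\cdot(S(u)\na v),\\
 0&=\Delta v-v+u
\end{align*}
in a ball of $\R^N$, $N\ge3$, has unbounded solutions starting arbitrarily
close in $L^p$ to any given radial initial datum. We give a short proof for the
full range of nonlinearities and exponents. It shows that
\begin{itemize}
\item solutions are global if $S$ is bounded, by comparison;
\item radial solutions with energy below an explicit level are unbounded, by
one testing argument;
\item adding one rescaled bump brings the energy below this level.
\end{itemize}
No steady states, compactness arguments or interpolation inequalities are
used.\\

\noindent\textbf{Keywords:} chemotaxis; blow-up in infinite time; Pohozaev
identity\\
\noindent\textbf{Math Subject Classification (2020):} 35B44, 35K59, 35Q92, 92C17
\end{abstract}

\section{Introduction}

In the chemotaxis system
\begin{equation}\label{sys}
\begin{aligned}
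 u_t&=\na\cdot(D(u)\na u)-\na\cdot(S(u)\na v)&&\text{in }\Om\times(0,T),\\
 0&=\Delta v-v+u&&\text{in }\Om\times(0,T),\\
 \partial_\nu u&=\partial_\nu v=0&&\text{on }\partial\Om\times(0,T),\\
 u(\cdot,0)&=u_0&&\text{in }\Om,
\end{aligned}
\end{equation}
cells spread by diffusion and gather by following a signal that they produce.
For the prototype
\begin{equation}\label{proto}
 D(u)=(u+1)^{m-1},\qquad S(u)=u(u+1)^{\sigma-1}
\end{equation}
in a ball $\Om\subset\R^N$, $N\ge 3$, the line $\sigma=m-\frac{N-2}N$ separates
boundedness from possible blow-up. We first recall how blow-up has been
detected in \eqref{sys} and its relatives.\\

In the \textbf{fully parabolic model}, where $v_t=\Delta v-v+u$, solutions are
bounded for $\sigma$ below this line \cite{TW} and may be unbounded above it
\cite{W10}. The latter proof follows the scheme of \cite{HW}: a bounded
solution approaches a steady state along a sequence of times, so it cannot
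start with less energy than all steady states. A second method, introduced in
\cite{W13}, estimates the energy by its dissipation rate and yields blow-up in
finite time. Its quasilinear versions \cite{CS,CF} need lower bounds on $S$,
and indeed blow-up takes infinite time if $\sigma\le0$ \cite{W19}.\\

In the \textbf{J\"ager--Luckhaus model}, the term $-v$ is replaced by a
constant. The radial problem then reduces to a scalar equation for the
cumulated mass, from which blow-up can be derived \cite{JL,WD}.\\

For \textbf{system \eqref{sys} itself}, Lankeit \cite{L} showed that the radial
data leading to blow-up are dense. His proof uses parabolic regularity and
compactness to obtain a steady state, and quotes the lower bound for stationary
energies from \cite[Lemma 3.4]{W10}. It then constructs data of low energy by
means of an integral representation of $v$ and pointwise estimates from above
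and below. We are not aware of a simpler proof in the literature. Here the
first two steps are replaced by one elementary inequality, and the estimates of
$v$ by the Cauchy--Schwarz inequality.\\

\textbf{Results.} Throughout, we assume
\begin{equation}\label{DS}
 D,S\in C^1([0,\infty)),\qquad D>0\text{ on }[0,\infty),\qquad
 S>0\text{ on }(0,\infty),\qquad S(0)=0.
\end{equation}
A \emph{solution} on $[0,T)$ is a nonnegative function
$u\in C^0(\Ombar\times[0,T))\cap C^{2,1}(\Ombar\times(0,T))$ that satisfies
\eqref{sys} classically, with $v$ determined by the elliptic equation. The
phrase ``the solution'' presupposes the standard local theory: for nonnegative
$u_0\in C^\beta(\Ombar)$, $\beta>0$, there is a solution on a maximal interval
$[0,\Tmax)$, and
\begin{equation}\label{ext}
 \Tmax=\infty\qquad\text{or}\qquad
 \sup_{t<\Tmax}\norm[L^\infty(\Om)]{u(\cdot,t)}=\infty
\end{equation}
(see \cite[Lemma 2.1]{L} for this formulation and \cite{WD,T} for variants). We
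say that $u$ \emph{blows up} if this supremum is infinite. What we prove below
are an a priori bound and the nonexistence of global bounded solutions. The
local theory serves only to rephrase these as statements about the maximal
solution.

\begin{theorem}\label{thm:global}
Let $\Om\subset\R^N$, $N\ge1$, be a smooth bounded domain. Assume \eqref{DS}
and let $S$ be bounded. Then the solution is global for every nonnegative
$u_0\in C^\beta(\Ombar)$, $\beta>0$.
\end{theorem}

The main theorem involves the nonnegative convex function
\[
 G(s):=\int_1^s\int_1^\xi\frac{D(\tau)}{S(\tau)}\,d\tau\,d\xi,\qquad s>0,
\]
and two conditions: for some $s_0>0$ and $K\ge0$,
\begin{equation}\label{W}
 \int_{s_0}^s\frac{\tau D(\tau)}{S(\tau)}\,d\tau
 \le\frac{N-2}N\int_{s_0}^s\int_{s_0}^\xi\frac{D(\tau)}{S(\tau)}\,d\tau\,d\xi+Ks
 \qquad\text{for all }s\ge s_0,
\end{equation}
and for some $C_G>0$ and $\alpha<-\frac2N$,
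\begin{equation}\label{G}
 G(s)\le C_G(1+s^{2+\alpha})\qquad\text{for all }s>0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Om=B_R\subset\R^N$, $N\ge3$. Assume \eqref{DS}, \eqref{W} and \eqref{G},
and let
\begin{equation}\label{p}
 1\le p<\min\Big\{\frac{2N}{N+2},\,-\frac{\alpha N}2\Big\}.
\end{equation}
For every nonnegative radial $u_0\in C^\beta(\Ombar)$, $\beta>0$, there are
positive radial $u_\eta\in C^\beta(\Ombar)$ and radial
$v_\eta\in C^2(\Ombar)$, $\eta\in(0,1)$, such that
$0=\Delta v_\eta-v_\eta+u_\eta$, $\partial_\nu v_\eta|_{\partial\Om}=0$,
\[
 \norm[L^p(\Om)]{u_\eta-u_0}\to0\qquad\text{as }\eta\searrow0,
\]
and the solution of \eqref{sys} starting from $u_\eta$ blows up for each
$\eta\in(0,1)$.
\end{theorem}

\begin{corollary}\label{cor}
If, in addition, $S$ is bounded, then these solutions are global and blow up at
time $\infty$. This applies whenever $S(s)\le C_Ss(s+1)^{\sigma-1}$ with
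$C_S>0$ and $\sigma\le0$.
\end{corollary}

These statements contain Theorem 1.2, Theorem 1.4 and Corollary 1.5 of
\cite{L}. The range \eqref{p} is the one given there, and nonnegativity of
$u_0$ is tacitly assumed there. Our hypotheses are slightly weaker: \cite{L}
requires \eqref{W} with $N-2-\delta$, $\delta>0$, in place of $N-2$, and an
algebraic lower bound on $D$ for global existence. The boundedness result of
\cite{L} for subcritical exponents is independent of these and is not treated
here.

\begin{remark}
The prototype \eqref{proto} is covered whenever
$\kappa:=m-\sigma<\frac{N-2}N$. Indeed, $sG''(s)=(s+1)^\kappa$, so that
$(sG'')'\le\frac{N-2}NG''$, and two integrations give \eqref{W} with $s_0=1$
and $K=2^\kappa$. Moreover, $G$ is bounded on $(0,1]$, and \eqref{G} holds for
every $\alpha\in(-1,-\frac2N)$ with $\alpha\ge\kappa-1$.
\end{remark}

\textbf{The method and its sources.} The first equation reads
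$u_t=\na\cdot(S(u)\na(G'(u)-v))$. We test $\na(G'(u)-v)$ with $(u-s_0)_+\,x$
over the whole ball. For a \emph{bounded} solution, the resulting integral is
controlled by the dissipation rate whatever $S$ is, because only values of $u$
in a compact subset of $(0,\infty)$ contribute. All error terms are bounded by
the mass, so nothing has to be absorbed.

The energy functional goes back to \cite{NSY,GZ}. Condition \eqref{W}, the
Pohozaev multiplier and the splitting at the level $s_0$ are used for steady
states in \cite{W10}, and the comparison of energy and dissipation is the idea
of \cite{W13,CS}. The calculation closest to Lemma \ref{lem:key} is that of Lin
and Zhang \cite[Lemmas 2.2, 2.3 and 4.3]{LZ}, who build on \cite{M}. They work
on the whole ball and obtain an explicit bound for stationary energies, in the
fully parabolic case with $D=1$ and $S(u)=u$. Rescaled bumps are familiar in
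that setting too (e.g.\ \cite[Proposition 5.1]{LZ}), where $u_0$ and $v_0$ can
be chosen independently.

\section{Positivity and global existence}

Let $\calV f$ denote the solution of $-\Delta v+v=f$,
$\partial_\nu v|_{\partial\Om}=0$. By linear elliptic theory, $\calV$ is
bounded and symmetric on $L^2(\Om)$, is bounded from $C^0(\Ombar)$ to
$C^1(\Ombar)$, and maps H\"older continuous functions into $C^2(\Ombar)$. It
preserves nonnegativity and, in a ball, radial symmetry. For $v=\calV f$,
\begin{equation}\label{weak}
 \io f\psi=\io(\na v\cdot\na\psi+v\psi)\qquad\text{for all }\psi\in H^1(\Om).
\end{equation}
In particular, $\io v=\io f$ and $\io fv=\norm[H^1]{v}^2$.

\begin{lemma}\label{lem:basic}
Assume \eqref{DS} and let $u$ be a solution on $[0,T)$. Then
$\io u(\cdot,t)=\io u_0$ for all $t<T$, and:
\begin{itemize}
\item[(i)] If $u_0>0$ in $\Ombar$, then $u>0$ in $\Ombar\times[0,T)$.
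\item[(ii)] If $S\le C_S$, then $u(\cdot,t)\le e^{C_St}\max u_0$ for all $t<T$.
\item[(iii)] $u$ is determined by $u_0$. In particular, it is radial if
$\Om=B_R$ and $u_0$ is radial.
\end{itemize}
\end{lemma}

\begin{proof}
Integration of the first equation gives conservation of mass. Since
$\Delta v=v-u$,
\[
 u_t=D(u)\Delta u+\big(D'(u)\na u-S'(u)\na v\big)\cdot\na u+cu,
 \qquad c:=\frac{S(u)}u\,(u-v),
\]
where $S(u)/u$ means $S'(0)$ if $u=0$. The function $c$ is continuous on
$\Ombar\times[0,T)$, and $c\le S(u)$ because $v\ge0$. Let $c_-$ and $c_+$ be
its minimum and maximum on $\Ombar\times[0,t]$. Comparing with spatially
constant functions on $[\tau,t]$ and letting $\tau\searrow0$, we get
$e^{c_-t}\min u_0\le u(\cdot,t)\le e^{c_+t}\max u_0$. This proves (i) and (ii).

For (iii) we recall the usual duality argument, also used in \cite{L}. Let
$u_1,u_2$ be solutions with the same data, and put $w:=u_1-u_2$, $z:=\calV w$
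and $\Phi(s):=\int_0^sD$. On $(0,T')$, $T'<T$, the functions $u_i$ and
$\na v_i$ are bounded, so with positive constants $c_1,c_2,c_3$,
\begin{align*}
 \frac12\frac d{dt}\norm[H^1]z^2=\io w_tz
 &=\io(\Phi(u_1)-\Phi(u_2))(z-w)
   +\io\big(S(u_1)\na v_1-S(u_2)\na v_2\big)\cdot\na z\\
 &\le-c_1\norm[L^2]w^2+c_2\norm[L^2]w\norm[H^1]z+c_2\norm[H^1]z^2
 \le c_3\norm[H^1]z^2 .
\end{align*}
Gr\"onwall's inequality gives $z=0$, hence $w=0$. Radial symmetry follows
because \eqref{sys} is invariant under rotations of $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Lemma \ref{lem:basic} (ii), $\Tmax<\infty$ would contradict \eqref{ext}.
\end{proof}

\section{Energy and dissipation -- a criterion for unboundedness}

From now on, $\Om=B_R\subset\R^N$ with $N\ge3$. For positive
$u\in C^0(\Ombar)$ we define the energy
\[
 \calF(u):=\io G(u)-\frac12\io uv,\qquad v=\calV u.
\]
The following inequality is the core of the proof. It does not involve time.

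\begin{lemma}\label{lem:key}
Assume \eqref{DS} and \eqref{W}. For $M>0$ let
\[
 E(M):=\frac1{N-2}\left(K_1M+\frac{s_0R^2M}2
 +\frac{(N+R^2/2)^2M^2}{2N|\Om|}\right),\qquad K_1:=NK+(N-2)|G'(s_0)|.
\]
If $u\in C^1(\Ombar)$ is positive and radial with $\io u\le M$, and
$v=\calV u$, then
\begin{equation}\label{key}
 \io(u-s_0)_+\;x\cdot\na\big(G'(u)-v\big)\ \ge\ (N-2)\big(-\calF(u)-E(M)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P(s):=\int_{s_0}^s(\tau-s_0)_+G''(\tau)\,d\tau$ for $s>0$. The left-hand
side of \eqref{key} equals
\[
 \io x\cdot\na P(u)+\io\min\{u,s_0\}\,x\cdot\na v-\io u\,x\cdot\na v
 =:I_1+I_2+I_3 .
\]

\emph{The first term.} For $s\ge s_0$, the double integral in \eqref{W} equals
$G(s)-G(s_0)-G'(s_0)(s-s_0)$, which is at most $G(s)+|G'(s_0)|s$. For
$s\le s_0$ we have $P(s)=0$. Hence $0\le NP(s)\le(N-2)G(s)+K_1s$ for all $s>0$,
and
\[
 I_1=R\int_{\partial\Om}P(u)-N\io P(u)\ge-(N-2)\io G(u)-K_1M .
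\]

\emph{The second term.} We have $|\partial B_r|\,v_r(r)=\int_{B_r}v-\int_{B_r}u$,
and both integrals lie in $[0,M]$. Therefore
\begin{equation}\label{xv}
 \io|x\cdot\na v|=\int_0^Rr\,|\partial B_r|\,|v_r(r)|\,dr\le\frac{R^2M}2,
\end{equation}
and $I_2\ge-s_0R^2M/2$.

\emph{The third term.} From $-u=v_{rr}+\frac{N-1}rv_r-v$ we get the Pohozaev
identity
\[
 -r^Nuv_r=r^{N-1}\Big(\frac{N-2}2v_r^2+\frac N2v^2\Big)
 +\frac12\Big(r^N(v_r^2-v^2)\Big)_r .
\]
We multiply by $|\partial B_1|=N|\Om|R^{-N}$ and integrate over $(0,R)$. Since
$v_r(R)=0$ and $\norm[H^1]v^2=\io uv$,
\[
 I_3\ge\frac{N-2}2\io uv-\frac{N|\Om|}2\,v(R)^2 .
\]
The boundary value is also controlled by \eqref{xv}:
\[
 0\le N|\Om|\,v(R)=\io\na\cdot(vx)=N\io v+\io x\cdot\na v
 \le\Big(N+\frac{R^2}2\Big)M .
\]
Adding the three estimates gives \eqref{key}.
\end{proof}

Thus a bounded solution with energy below $-E(M)$ would have to dissipate so
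fast that its energy reaches $-\infty$ in finite time.

\begin{lemma}\label{lem:crit}
Assume \eqref{DS} and \eqref{W}. Let $u_0\in C^0(\Ombar)$ be positive and
radial, with $\io u_0\le M$ and $\calF(u_0)<-E(M)$. Then \eqref{sys} has no
bounded solution on $[0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a solution on $[0,\infty)$ with $u\le L$, where $L>s_0$. By
Lemma \ref{lem:basic}, it is positive and radial and has mass at most $M$. The
function $y(t):=-\calF(u(\cdot,t))-E(M)$ is continuous on $[0,\infty)$ and
$C^1$ on $(0,\infty)$. By the symmetry of $\calV$ and an integration by parts,
\[
 y'=-\io(G'(u)-v)\,u_t=\io S(u)\,\big|\na(G'(u)-v)\big|^2 .
\]
Hence $y\ge y(0)>0$. Lemma \ref{lem:key} and the Cauchy--Schwarz inequality now
give
\[
 (N-2)^2y^2\le R^2\left(\io\frac{(u-s_0)_+^2}{S(u)}\right)y'
 \le\frac{R^2L^2|\Om|}{\min_{[s_0,L]}S}\;y' .
\]
So $(1/y)'\le-c$ on $(0,\infty)$ for some $c>0$, which is impossible for the
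positive function $1/y$.
\end{proof}

\section{Initial data of low energy. Proof of Theorem \ref{thm:main}}

To make $\calF(u)$ very negative, we need a lower bound for
$\io uv=\norm[H^1]v^2$. By \eqref{weak}, any test function provides one, so $v$
never has to be computed.

\begin{lemma}\label{lem:data}
Assume \eqref{DS}, \eqref{G} and \eqref{p}, and let $u_0\in C^0(\Ombar)$ be
nonnegative. Fix a radial $\varphi\in C_c^\infty(B_R)$, extended by zero, with
$0\le\varphi\le1$ and $\varphi\not\equiv0$. Fix $\gamma$ with
\begin{equation}\label{gamma}
 \max\Big\{\frac{N+2}2,\,-\frac2\alpha\Big\}<\gamma<\frac Np,
\end{equation}
which is possible by \eqref{p}. For $\eta\in(0,1)$ let
\[
 \varphi_\eta(x):=\varphi(x/\eta),\qquad
 u_\eta:=u_0+\eta+\eta^{-\gamma}\varphi_\eta .
\]
Then $u_\eta\to u_0$ in $L^p(\Om)$ and $\calF(u_\eta)\to-\infty$ as
$\eta\searrow0$.
\end{lemma}

\begin{proof}
The function $\varphi_\eta$ is supported in $B_{\eta R}$, which has measure
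$\eta^N|\Om|$. Thus
\[
 \norm[L^p(\Om)]{u_\eta-u_0}\le|\Om|^{1/p}\big(\eta+\eta^{N/p-\gamma}\big)\to0 .
\]
Let $v_\eta:=\calV u_\eta$. By \eqref{weak} and the Cauchy--Schwarz inequality,
\[
 \eta^{N-\gamma}\norm[L^2]\varphi^2\le\io u_\eta\varphi_\eta
 \le\norm[H^1]{\varphi_\eta}\norm[H^1]{v_\eta}
 \le\eta^{\frac{N-2}2}\norm[H^1]\varphi\Big(\io u_\eta v_\eta\Big)^{1/2}.
\]
Hence $\frac12\io u_\eta v_\eta\ge c_1\eta^{N+2-2\gamma}$ with $c_1>0$
independent of $\eta$.

Since $G$ is convex and $G'(2)>0$, we have $G(s)\to\infty$ as $s\to\infty$, so
\eqref{G} forces $2+\alpha>0$. With $A:=\max u_0+2$, we have
$u_\eta\le A\eta^{-\gamma}$ in $B_{\eta R}$ and $u_\eta\le A$ elsewhere. By
\eqref{G}, therefore, $\io G(u_\eta)\le c_2+c_2\eta^{N-\gamma(2+\alpha)}$ with
$c_2$ independent of $\eta$. Altogether,
\[
 \calF(u_\eta)\le c_2-\eta^{N+2-2\gamma}\big(c_1-c_2\eta^{-\alpha\gamma-2}\big).
\]
This tends to $-\infty$, because $N+2-2\gamma<0$ and $-\alpha\gamma-2>0$ by
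\eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor}]
The functions $u_\eta$ of Lemma \ref{lem:data} are positive and radial and
belong to $C^\beta(\Ombar)$. Let $M:=\io u_0+1$. By that lemma, there is
$\eta_0\in(0,1)$ such that $\io u_\eta\le M$ and $\calF(u_\eta)<-E(M)$ for all
$\eta<\eta_0$. By Lemma \ref{lem:crit}, no global bounded solution starts from
such a $u_\eta$, so by \eqref{ext} the maximal solution blows up. Replacing
$u_\eta$ by $u_{\eta_0\eta}$ and setting $v_\eta:=\calV u_\eta$ proves the
theorem. If $S$ is bounded, these solutions are global by Theorem
\ref{thm:global}, which proves the corollary.
\end{proof}

\end{document}
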